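\documentclass{article}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\newcommand{\scri}{\mathcal{I}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\nn}{\mathbf{n}}
\allowdisplaybreaks

\title{Power radiated by a binary system in a de Sitter Universe\\ beyond the quadrupole formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The power radiated by a binary on a de Sitter background is known to all orders in the ratio of the Hubble rate $H$ to the orbital frequency $\Omega$, but only to leading order in the orbital velocity. We calculate it through one-and-a-half post-Newtonian order, for any mass ratio and without expanding in $H/\Omega$. The orbit and the multipole moments are both derived from the nonlinear Einstein equations with a cosmological constant. For a circular orbit, the first post-Newtonian coefficient is a quadratic polynomial in $H^2/\Omega^2$, and the tail coefficient $4\pi$ of the asymptotically flat theory becomes $4\pi\coth(2\pi\Omega/H)$. For extreme mass ratios we continue to two-and-a-half post-Newtonian order. We also obtain the binding energy and the shift of the inspiral phase caused by the cosmological constant.
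\end{abstract}

\section{Introduction}

Gravitational wave observations of inspiralling binaries depend on knowing the radiated power well beyond the quadrupole formula. For asymptotically flat spacetimes, post-Newtonian (PN) theory supplies the corrections \cite{Blanchet}. The first two are the 1PN term \cite{WW} and the 1.5PN tail, which comes from the scattering of the waves off the mass of the binary \cite{tail}. Our Universe, however, has a positive cosmological constant $\Lambda=3H^2$, and for $\Lambda>0$ much less is known.

Ashtekar, Bonga and Kesavan derived the de Sitter quadrupole formula \cite{ABK}, and Bonga and Hazboun applied it to a binary \cite{BH}. For reduced mass $\mu$ and a circular orbit of radius $R$ and frequency $\Omega$, they found
\begin{equation}\label{BH}
P=\frac{32}{5}\mu^2R^4\Omega^6\left(1+\frac{5}{12}\frac{\Lambda}{\Omega^2}+\frac1{36}\frac{\Lambda^2}{\Omega^4}\right).
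\end{equation}
The $\Lambda$-dependent terms were obtained for a prescribed trajectory. Determining the dynamics beyond the high-frequency approximation, and hence the effect of $\Lambda$ on the phase, was left open.

Later work has extended the linear theory. Elliptic orbits were treated in \cite{HA}, the flux-balance laws at quadrupolar order in \cite{CHK}, and the linearized field at all multipole orders in \cite{HSV,CH}. Quadrupolar fluxes were used to evolve extreme-mass-ratio orbits in \cite{VV}. Dobkowski-Ry{\l}ko and Szereszewski \cite{DS} recently showed that the mass-quadrupole formulas on the horizon and on $\scri^+$ give the same radiated energy, and they identify a consistent 1PN extension as the missing next step. Linear theory cannot supply it, because the self-gravity of a binary contributes at the same order as its velocity.

Two works on PN theory with $\Lambda\neq0$ are close to ours. Escobedo, Moreno and Hern\'andez-Jim\'enez \cite{EMH} give a 1PN power to first order in $\Lambda$, using the flat-space flux formula. The Newtonian term of their result is eq.~\eqref{BH} without the factor in parentheses, so it omits an effect that is itself linear in $\Lambda$. Loganayagam and Wadhwa \cite{LW} use the power counting adopted here, but for the conservative dynamics of particles that exchange a scalar field on a fixed background.

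In this paper we calculate the power radiated by a self-gravitating binary through 1.5PN order, for any mass ratio and exactly in $H/\Omega$. The main result is eq.~\eqref{main}. It rests on three ingredients: the 1PN gravitational Lagrangian with $\Lambda$, the 1PN mass multipole moments with $\Lambda$, and a closed expression for the tail. The first two extend the method of Blanchet and Damour \cite{BD,DSX}. The third follows from continuing the radial wave equation through $\scri^+$. As is usual in PN theory, we use formal matched asymptotic expansions.

Sec.~\ref{sec:prelim} expresses the power in terms of multipole moments. Sec.~\ref{sec:setup} derives the motion and the moments of the binary, and Sec.~\ref{sec:power} presents the power and the phase. Sec.~\ref{sec:disc} summarizes. Appendix~\ref{app:tail} derives the tail. Appendix~\ref{app:test} treats extreme mass ratios through 2.5PN order by black hole perturbation theory, which also checks the 1PN result. We set $G=c=1$. A hat denotes the symmetric trace-free part, and $L$ is a multi-index of length $\ell$.

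\section{Preliminaries: Power radiated by a massive source when $\Lambda>0$}
\label{sec:prelim}

Consider a source of mass $M$, size $d$ and characteristic frequency $\Omega$, in bound quasi-periodic motion about its center of mass. We expand in
\begin{equation}
\epsilon\sim M/d\sim\Omega^2d^2\ll1\qquad\text{at fixed } H/\Omega .
\end{equation}
Thus $H^2d^2=\Or(\epsilon)$. A term of relative order $\epsilon^n$ is called $n$PN.

Scattering off the mass changes the wave amplitude by a fraction $M\Omega\sim\epsilon^{3/2}$. Scattering off the angular momentum or the quadrupole moment changes it by $Md^2\Omega^3\sim\epsilon^{5/2}$, which we neglect. The exterior field is therefore a linear perturbation of the Schwarzschild--de Sitter metric
\begin{equation}\label{SdS}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad f=1-\frac{2M}{r}-H^2r^2 .
\end{equation}
This form of the metric normalizes the Killing field $\partial_t$, to which all frequencies refer. For $M=0$ it is the time translation used in \cite{ABK,BH}. The power $P$ is the time-averaged flux of the canonical energy associated with $\partial_t$ \cite{HW,HV}. That current is conserved, so $P$ is the same through any sphere around the source, through the cosmological horizon and through $\scri^+$.

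For each frequency $\omega\ne0$, each harmonic with $\ell\ge2$ and each parity, the perturbation is encoded in a master function $\Psi$ \cite{CL,KI}. We use the variables that are related to the metric by differential operators in both directions. With $\partial_*=\partial/\partial r_*=f\partial_r$, they obey
\begin{equation}\label{master}
\partial_*^2\Psi+(\omega^2-V)\Psi=0,\qquad V=f\left[\frac{\ell(\ell+1)}{r^2}-\frac{\beta M}{r^3}+\Or(M^2)\right].
\end{equation}
Here $\beta=6$ for odd parity and $\beta=6+24/[(\ell-1)(\ell+2)]$ for even parity.

We need two solutions: the real regular solution $\Psi^{\rm reg}$, and the physical solution $\Psi$, which contains no incoming radiation. In the overlap region $d\ll r\ll1/\Omega$ and at the horizon $r_*\to\infty$, they behave as
\begin{align}
\Psi^{\rm reg}&=r^{\ell+1}(1+\dots), & \Psi^{\rm reg}&\to Ae^{i\omega r_*}+\bar Ae^{-i\omega r_*},\label{reg}\\
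\Psi&=b\,r^{-\ell}(1+\dots)+\Or(b\,\Omega^{2\ell+1}r^{\ell+1}), & \Psi&\to Ze^{i\omega r_*}.\label{out}
\end{align}
The dots are series in $M/r$, $\omega^2r^2$ and $H^2r^2$.

A nontrivial monomial in these three quantities is independent of $r$ only if it contains a positive even power of $M$. Hence any relation between constants that can be evaluated in the overlap region has its $H=M=0$ form, up to terms of relative order $M^2\Omega^2\sim\epsilon^3$ (possibly with logarithms). We use this three times.
\begin{enumerate}
\item[(i)] The coefficient $b$ is the same multiple of the mass moment $I_L$, or of the current moment $J_L$, as in flat space. These moments are the coefficients of the $r^{-\ell-1}$ terms in the Newtonian and gravitomagnetic potentials, in the canonical gauge of \cite{Thorne,BD}.
\item[(ii)] The symplectic flux is an antisymmetric form on the two-dimensional space of solutions, so it is a multiple of the Wronskian. The energy flux is therefore $N_\ell\,\omega\,{\rm Im}(\bar\Psi\partial_*\Psi)$, where $N_\ell$ has its flat-space value.
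\item[(iii)] The Wronskian $\Psi^{\rm reg}\partial_*\Psi-\Psi\partial_*\Psi^{\rm reg}$ equals $-(2\ell+1)b$.
\end{enumerate}
At the horizon the same Wronskian is $2i\omega\bar AZ$. The power in the mode is then
\begin{equation}\label{modepower}
N_\ell\,\omega^2|Z|^2=N_\ell\,\frac{(2\ell+1)^2|b|^2}{4|A|^2}.
\end{equation}
For a given multipole moment, $H$ and $M$ enter only through $|A|$. Appendix~\ref{app:tail} shows that, for every $\ell$ and both parities,
\begin{equation}\label{transfer}
\frac{|A|^2_{H=M=0}}{|A|^2}=\Pi_\ell(\omega)\,\mathcal T(\omega)\left[1+\Or(M^2\Omega^2)\right],
\end{equation}
where
\begin{equation}\label{PiT}
\Pi_\ell(\omega)=\prod_{k=1}^{\ell}\left(1+\frac{k^2H^2}{\omega^2}\right),\qquad
\mathcal T(\omega)=1+2\pi M\omega\coth\frac{\pi\omega}{H}.
\end{equation}

Write $I_L(t)=\sum_\omega I_L(\omega)e^{-i\omega t}$, with frequencies of both signs, and similarly for $J_L$. We multiply each term of the flat-space multipole formula \cite{Thorne} by the factor \eqref{transfer} and keep the terms needed at 1.5PN order:
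\begin{equation}\label{general}
P=\sum_{\omega\neq0}\omega^6\left[\frac{\Pi_2\mathcal T}{5}|I_{ij}(\omega)|^2+\frac{16\,\Pi_2}{45}|J_{ij}(\omega)|^2+\frac{\omega^2\Pi_3}{189}|I_{ijk}(\omega)|^2\right]\left[1+\Or(\epsilon^2)\right].
\end{equation}
Three comments on this formula are in order.

(1) The factors $\Pi_\ell$ belong to the linear theory. The factor $\Pi_2$ agrees with the flux laws of \cite{CHK} in both parities. Analogous factors for scalar and electromagnetic radiation appear in \cite{LS}.

(2) The tail factor $\mathcal T$ is a nonlinear effect, distinct from the de Sitter tail of the linear theory. As $H\to0$ it tends to the known value $1+2\pi M|\omega|$ \cite{tail}. Its dependence on $H$ is thermal, since $\coth(\pi\omega/H)=1+2/(e^{\omega/T}-1)$ with $T=H/2\pi$ the Gibbons--Hawking temperature, although the calculation is classical.

(3) The moments $J_{ij}$ and $I_{ijk}$ are needed only at Newtonian order. The moment $I_{ij}$ is needed at 1PN order, where it depends explicitly on $H$. We calculate it next.

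\section{Binary system in a circular orbit}

We first derive the equations of motion and the multipole moments for an arbitrary bound orbit. We then specialize to a circular orbit and evaluate the power.

\subsection{Physical set-up}
\label{sec:setup}

The bodies have masses $m_a$, positions $\yy_a$ and velocities $\vv_a$. We write $\yy_1-\yy_2=R_*\nn$, $m=m_1+m_2$, $\mu=m_1m_2/m$ and $\nu=\mu/m$. Our assumptions are:
\begin{enumerate}
\item The quantities $m/R_*$, $v_a^2$ and $H^2R_*^2$ are all $\Or(\epsilon)$.
\item The bodies have no spin and negligible tidal deformation. They are modeled as point masses, with divergent self-fields discarded as in the $\Lambda=0$ theory \cite{Blanchet}.
\item There is no incoming radiation.
\end{enumerate}
The high-frequency approximation is not among them. In particular, $\Lambda$ acts already at Newtonian order, whereas in \cite{JS} it is counted as a PN perturbation.

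\paragraph{Near-zone metric.} In units $R_*\sim1$, write
\begin{equation}
ds^2=-e^{-2U}dt^2-8U_i\,dy^idt+e^{2U}\gamma_{ij}\,dy^idy^j ,
\end{equation}
where $U$ and $\gamma_{ij}-\delta_{ij}$ are $\Or(\epsilon)$, $U_i=\Or(\epsilon^{3/2})$ and $\partial_t=\Or(\epsilon^{1/2})$. For a static metric of this form, one has exactly
\begin{equation}
R^0{}_0=e^{-2U}\Delta_\gamma U,\qquad R_{ij}=R_{ij}[\gamma]-2\,\partial_iU\partial_jU-\gamma_{ij}\Delta_\gamma U .
\end{equation}
The terms involving $\partial_t$ or $U_i$ are needed only at their leading order, so they are those of the $\Lambda=0$ theory \cite{BD,DSX}. The term $\Lambda g_{0i}$ is $\Or(\epsilon^{5/2})$. In the gauge $\partial_tU+\partial_iU_i=0$, Einstein's equations become
\begin{align}
R_{ij}[\gamma]&=6H^2\delta_{ij}+\Or(\epsilon^2),\label{E1}\\
\Delta_\gamma U-\partial_t^2U&=3H^2e^{2U}-\frac{4\pi}{\sqrt\gamma}\sum_a\tilde m_a\,\delta^3(\yy-\yy_a)+\Or(\epsilon^3),\label{E2}\\
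\Delta U_i&=-4\pi\sum_am_av_a^i\,\delta^3(\yy-\yy_a)+\Or(\epsilon^{5/2}).\label{E3}
\end{align}
The effective mass $\tilde m_a=m_a[1+\frac32v_a^2-U(\yy_a)]$ is the integral of $\sqrt{-g}\,(T^i{}_i-T^0{}_0)$ over body $a$.

Eq.~\eqref{E1} is solved by $\gamma_{ij}=(1-\frac32H^2y^2)\delta_{ij}$. Eq.~\eqref{E3} gives $U_i=\sum_am_av_a^i/r_a$, with $r_a=|\yy-\yy_a|$. In the absence of the bodies, $U=\frac12H^2y^2$ solves eq.~\eqref{E2}; this is de Sitter space. Setting $U=\frac12H^2y^2+u$ leaves a linear equation,
\begin{equation}
\left[\left(1+\tfrac32H^2y^2\right)\Delta-\tfrac32H^2\,\yy\cdot\nabla-6H^2-\partial_t^2\right]u=-4\pi\sum_a\tilde m_a\left(1+\tfrac94H^2y_a^2\right)\delta^3(\yy-\yy_a),
\end{equation}
with
\begin{equation}\label{mtilde}
\tilde m_1=m_1\left(1+\tfrac32v_1^2-\tfrac12H^2y_1^2-\frac{m_2}{R_*}\right)
\end{equation}
and similarly for $\tilde m_2$. Using $\Delta r_a=2/r_a$, one checks by substitution that the solution is
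\begin{equation}\label{u}
u=\sum_a\left\{\frac{\tilde m_a}{r_a}+m_aH^2\left[\frac38\,\frac{y^2+y_a^2}{r_a}+\frac{15}{8}\,r_a\right]+\frac{m_a}{2}\,\partial_t^2r_a\right\}.
\end{equation}

One may still add vacuum perturbations that are regular throughout the near zone. Those with $\ell\ge2$ are fixed by eq.~\eqref{out}. They have relative size $(\Omega R_*)^{2\ell+1}$ and describe radiation reaction, which starts at 2.5PN order. Those with $\ell=0,1$ are pure gauge, and we omit them.

This choice also fixes the time coordinate. The spherical part of $u$ outside the bodies is $M/y+\frac94MH^2y$, with $M=m[1+\Or(\epsilon)]$, and has no constant term. It agrees with eq.~\eqref{SdS} under $r=y\,(1+M/y-\frac14H^2y^2)$, so $t$ is the Killing time of Sec.~\ref{sec:prelim}. Consequently, neither the motion nor the moments have a 1.5PN correction.

\paragraph{Equations of motion.} Each body follows a geodesic, with Lagrangian
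\begin{equation}
m_a\left[\tfrac12v_a^2+U+\tfrac18v_a^4+\tfrac32Uv_a^2-\tfrac12U^2-4U_iv_a^i-\tfrac34H^2y_a^2v_a^2\right].
\end{equation}
The terms without $H$ lead, in the usual way, to the Einstein--Infeld--Hoffmann Lagrangian
\begin{equation}
L_{\rm EIH}=\sum_am_a\left(\frac{v_a^2}{2}+\frac{v_a^4}{8}\right)+\frac{m_1m_2}{R_*}\left[1+\frac32(v_1^2+v_2^2)-\frac72\vv_1\!\cdot\!\vv_2-\frac12(\nn\!\cdot\!\vv_1)(\nn\!\cdot\!\vv_2)-\frac{m}{2R_*}\right].
\end{equation}
Among the terms with $H$, the two proportional to $H^2y_a^2v_a^2$ cancel. For body 1, the coefficient of $m_1m_2H^2/R_*$ has three contributions: $-\frac12y_1^2$ from $-\frac12U^2$, $-\frac12y_2^2$ from $\tilde m_2$, and $\frac38(y_1^2+y_2^2)+\frac{15}8R_*^2$ from eq.~\eqref{u}. Their sum is symmetric in the two bodies. Both equations of motion therefore follow from
\begin{equation}\label{Lag}
L=L_{\rm EIH}+\sum_am_a\left(\frac{H^2y_a^2}{2}-\frac{H^4y_a^4}{8}\right)+\frac{m_1m_2H^2}{8R_*}\left(15R_*^2-y_1^2-y_2^2\right).
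\end{equation}

\paragraph{Multipole moments.} For $y>y_a$, with $P_\ell$ the Legendre polynomial of the angle between $\yy$ and $\yy_a$,
\begin{equation}
\frac1{r_a}=\sum_\ell\frac{y_a^\ell}{y^{\ell+1}}P_\ell,\qquad
r_a=\sum_\ell\left[\frac{y_a^{\ell+2}}{(2\ell+3)\,y^{\ell+1}}-\frac{y_a^\ell}{(2\ell-1)\,y^{\ell-1}}\right]P_\ell .
\end{equation}
We read off the coefficient of $P_\ell/y^{\ell+1}$ in eq.~\eqref{u}. The square bracket there contributes $m_aH^2y_a^{\ell+2}$ times
\[
\frac38+\frac{15}{8(2\ell+3)}=\frac{3(\ell+4)}{4(2\ell+3)} .
\]
To reach the canonical gauge, one must also remove the terms proportional to $\partial_{iL}(1/y)$ from $U_i$ by a change of time coordinate. Neither $U_i$ nor this transformation involves $H$ at our order. The step is therefore the same as in \cite{BD}, and it produces the last term in
\begin{equation}\label{IL}
I_L=\sum_a\left\{\tilde m_a\hat y_a^L+\frac{m_a}{2(2\ell+3)}\left[\frac{d^2}{dt^2}+\frac{3(\ell+4)}{2}H^2\right]\left(y_a^2\hat y_a^L\right)-\frac{4(2\ell+1)\,m_a}{(\ell+1)(2\ell+3)}\frac{d}{dt}\left(v_a^i\hat y_a^{iL}\right)\right\}.
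\end{equation}
The current moments have their Newtonian form; in particular $J_{ij}=\sum_am_a\,y_a^{\langle i}(\yy_a\times\vv_a)^{j\rangle}$, where the brackets denote the symmetric trace-free part. Eqs.~\eqref{general}, \eqref{Lag} and \eqref{IL} determine the 1.5PN power for any bound orbit.

\paragraph{Circular orbits.} For a circular orbit of frequency $\Omega$, define
\begin{equation}\label{vars}
R=\left(\frac{m}{\Omega^2+H^2}\right)^{1/3},\qquad x=\frac mR,\qquad\lambda=\frac{H^2}{\Omega^2},\qquad s=\frac{\lambda}{1+\lambda}.
\end{equation}
These are gauge invariant, and they satisfy $H^2R^2=sx$ and $\Omega^2R^2=(1-s)x$.

Write $\yy_1=(m_2R_*/m+\zeta)\nn$ and $\yy_2=(-m_1R_*/m+\zeta)\nn$. A rigidly rotating configuration solves the equations of motion when it extremizes $L$ in $R_*$ and $\zeta$. The Newtonian terms depend on $\zeta$ only through $\frac12m(\Omega^2+H^2)\zeta^2$. Hence $\zeta/R_*=\Or(\epsilon)$, and $\zeta$ affects neither $L$ nor $I_{ij}$ at 1PN order. We may then use
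\begin{equation}\label{sums}
\sum_am_ay_a^2=\mu R_*^2,\qquad\sum_am_ay_a^4=(1-3\nu)\mu R_*^4,\qquad y_1^2+y_2^2=(1-2\nu)R_*^2,\qquad\yy_1\!\cdot\!\yy_2=-\nu R_*^2
\end{equation}
to obtain
\begin{equation}\label{Lred}
\frac L\mu=\frac{\Omega^2+H^2}{2}R_*^2+\frac m{R_*}+\frac{1-3\nu}{8}(\Omega^4-H^4)R_*^4+mR_*\left(\frac{3+\nu}{2}\Omega^2+\frac{7+\nu}{4}H^2\right)-\frac{m^2}{2R_*^2}.
\end{equation}
The condition $\partial L/\partial R_*=0$ is Kepler's law at 1PN order:
\begin{equation}\label{Kepler}
R_*=R\left[1-x\left(1-\frac\nu3-\frac{3-11\nu}{12}\,s\right)+\Or(x^2)\right].
\end{equation}

At the extremum, $L=\mu[\frac32x+(\frac{9+\nu}{8}+\frac{\nu s}{2})x^2]$. The angular momentum is $J=dL/d\Omega$ and the binding energy is $E=\Omega J-L$. Using $\Omega\,dx/d\Omega=\frac23(1-s)x$ and $\Omega\,ds/d\Omega=-2s(1-s)$, we find
\begin{align}
J&=\mu R^2\Omega\left[1+x\left(\frac32+\frac\nu6-\frac{\nu s}{3}\right)+\Or(x^2)\right],\label{J}\\
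E&=-\frac{\mu x}{2}\left[1+2s-x\left(\frac34+\frac{\nu}{12}-(3+2\nu)s+\frac23\nu s^2\right)+\Or(x^2)\right].
\end{align}
Differentiating once more gives $dJ/d\Omega=-\frac13\mu R^2\mathcal D$, where
\begin{equation}\label{D}
\mathcal D=1-4s-x\left[\frac32+\frac\nu6+(3+2\nu)s-\frac83\nu s^2\right]+\Or(x^2).
\end{equation}
The outermost stable circular orbit is the turning point $\mathcal D=0$, at $s=\frac14[1-(\frac94+\frac\nu2)x]$. Stable orbits thus have $\lambda<1/3$ at leading order.

\subsection{Power radiated}
\label{sec:power}

Let $N^{ij}$ be the rotating part of $\hat n^{ij}$, which has frequency $2\Omega$. On a circular orbit, $v_a^k\hat y_a^{ijk}=-\frac15y_a^2\,d\hat y_a^{ij}/dt$. By eqs.~\eqref{mtilde}, \eqref{IL} and \eqref{sums}, the time-dependent part of the quadrupole moment is
\begin{align}
I_{ij}&=\mu R_*^2N^{ij}\left\{1-(1-2\nu)x+(1-3\nu)R^2\left[\frac{3\Omega^2-H^2}{2}+\frac{9H^2-4\Omega^2}{14}-\frac{16}{21}\Omega^2\right]\right\}\notag\\
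&=\mu R^2N^{ij}\left\{1-x\left[\frac{107-55\nu}{42}-\frac{4-19\nu}{21}\,s\right]\right\},\label{Iij}
\end{align}
where the second line uses eq.~\eqref{Kepler}.

We measure the contributions to eq.~\eqref{general} in units of $\frac{32}5\mu^2R^4\Omega^6$. Since $\Pi_2(2\Omega)=(1+\lambda)(1+\lambda/4)$, the mass quadrupole gives
\begin{equation}\label{quad}
\left(1+\frac\lambda4\right)\left[(1+\lambda)\,\mathcal T(2\Omega)-\frac{x}{21}\Big(107-55\nu+(99-17\nu)\lambda\Big)\right].
\end{equation}

The other two moments are $J_{ij}=-\mu\,\delta\,R^3\Omega\,n^{(i}e^{j)}$ and $I_{ijk}=-\mu\,\delta\,R^3\hat n^{ijk}$. Here $\mathbf e$ is the unit normal to the orbit and $\delta=(m_1-m_2)/m$, so that $\delta^2=1-4\nu$. The parts of $\hat n^{ijk}$ with frequencies $3\Omega$ and $\Omega$ have squared norms $\frac14$ and $\frac3{20}$. These moments contribute
\begin{equation}\label{higher}
(1-4\nu)\,\Omega^2R^2\left[\frac{\Pi_2(\Omega)}{36}+\frac{1215}{896}\Pi_3(3\Omega)+\frac{\Pi_3(\Omega)}{8064}\right]=(1-4\nu)\,x\,\frac{155+97\lambda+8\lambda^2}{112}.
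\end{equation}

Adding eqs.~\eqref{quad} and \eqref{higher} gives the main result:
\begin{equation}\label{main}
\boxed{\begin{aligned}
P=\frac{32}{5}\mu^2R^4\Omega^6\bigg\{&(1+\lambda)\left(1+\frac\lambda4\right)\left[1+4\pi m\Omega\coth\frac{2\pi\Omega}{H}\right]\\
&-x\left[\frac{1247}{336}+\frac{35}{12}\nu+\left(\frac{1721}{336}+2\nu\right)\lambda+\left(\frac{31}{28}+\frac{\nu}{12}\right)\lambda^2\right]+\Or(x^2)\bigg\},
\end{aligned}}
\end{equation}
with $R$, $x$ and $\lambda$ defined in eq.~\eqref{vars}. No expansion in $\lambda$ has been made.

The formula passes several checks. First, for $x\to0$ it reduces to eq.~\eqref{BH}, which therefore holds for a freely orbiting binary once $R$ is determined by eq.~\eqref{vars}. Second, for $H\to0$ it gives the known 1.5PN power \cite{WW,tail}. Third, for $\nu\to0$, eq.~\eqref{Iij} is reproduced in Appendix~\ref{app:test} in a different gauge, without using the near-zone solution.

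A fourth check applies at finite mass ratio. Extremizing the Lagrangian \eqref{Lag} in $\zeta$ gives $\zeta=-\frac34\nu\,\delta\,H^2R^3$. Independently, eq.~\eqref{IL} with $\ell=1$ gives $I_i=m(\zeta+\frac34\nu\,\delta\,H^2R^3)n_i$. The mass dipole thus vanishes on the orbit, as it must, since a rotating dipole does not solve the exterior vacuum equations.

For comparison with the flat-space result at the same masses and frequency, let $v=(m\Omega)^{1/3}$. Then $x=v^2(1+\lambda)^{1/3}$, and to first order in $\Lambda$,
\begin{equation}
P-P_{\Lambda=0}=-\frac{32}{5}\nu^2v^{10}\,\lambda\left[\frac1{12}+\left(\frac{79}{56}-\frac{11}{12}\nu\right)v^2+\frac\pi3v^3+\Or(v^4)\right].
\end{equation}
The cosmological constant lowers the power, because the smaller orbit outweighs the enhancement visible in eq.~\eqref{BH}. The departure of the hyperbolic cotangent from unity is of order $e^{-4\pi\Omega/H}$ and is missed at every order of an expansion in $\Lambda$. On stable circular orbits it is below $10^{-9}$.

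To follow the inspiral, we make the customary assumption of adiabatic energy balance, $\dot E=\Omega\dot J=-P$. By eq.~\eqref{D},
\begin{equation}
\dot\Omega=\frac{3P}{\mu R^2\Omega\,\mathcal D},
\end{equation}
which is exact in $\lambda$ and applies away from the turning point. To first order in $\Lambda$ and through 1.5PN order, it reads
\begin{equation}
\dot\Omega=\frac{96}{5}\nu v^5\Omega^2\left\{1-\left(\frac{743}{336}+\frac{11}{4}\nu\right)v^2+4\pi v^3+\lambda\left[\frac{55}{12}-\left(\frac{1187}{504}+\frac{221}{24}\nu\right)v^2+\frac{55}{3}\pi v^3\right]\right\}.
\end{equation}
We integrate $d\varphi/d\Omega=\Omega/\dot\Omega$, using $\lambda=m^2H^2/v^6$, and align the phases at coalescence. The orbital phase at a given frequency is shifted by
\begin{equation}\label{phase}
\delta\varphi=\frac{25}{384}\,\frac{\lambda}{\nu v^5}\left[1+\left(\frac{4013}{840}+\frac{64}{15}\nu\right)v^2-\frac{11}{2}\pi v^3+\Or(v^4)\right].
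\end{equation}

In terms of the time to coalescence $\tau=5m/(256\nu v^8)$, the leading term is $\delta\varphi=\frac{10}3H^2\tau/\Omega$. Take the observed $H\approx1.8\times10^{-18}\,{\rm s}^{-1}$ and any binary with $\Omega\ge10^{-9}\,{\rm s}^{-1}$ that merges within a time $1/H$. The shift accumulated over the entire inspiral is then below about $10^{-8}$ radians. The intrinsic phase shift that was left open in \cite{BH} is therefore unobservable. It should be distinguished from the much larger drift of the redshift between source and detector \cite{SKN}, which arises on converting $t$ to the detector's proper time.

\medskip
\textit{Remark.} Each radiated mode has azimuthal number $n$ and frequency $n\Omega$. The flux of angular momentum is therefore $P/\Omega$, to the same accuracy as eq.~\eqref{main}.

\section{Discussion}
\label{sec:disc}

We have calculated the power radiated by a self-gravitating binary in a de Sitter Universe through 1.5PN order, for any mass ratio and any value of $H/\Omega$. The cosmological constant enters the orbit through eq.~\eqref{Lag}, the multipole moments through eq.~\eqref{IL}, and the propagation of the waves through eq.~\eqref{PiT}. In the 1PN term all three effects are of the same order, so none can be replaced by its flat-space counterpart. The question of how to include the pressure quadrupole \cite{DS} is also settled at this order: the kinetic and gravitational stresses are contained in the moment \eqref{IL}.

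The calculation has the usual limitations of PN theory. The error terms are formal, and the phase relies on energy balance. The background contains no cosmological matter. Eccentric orbits are covered by eqs.~\eqref{general}, \eqref{Lag} and \eqref{IL}, but we have evaluated the sum over frequencies only for circular ones. Finally, we have obtained the 2PN and 2.5PN terms only for extreme mass ratios. At finite mass ratio, the 2PN term would require the near-zone metric to one further order.

\appendix

\section{Amplitude of the regular solution at the horizon}
\label{app:tail}

This Appendix derives eq.~\eqref{transfer}, first for $M=0$ and then to first order in $M$. We take $\omega>0$.

\paragraph{De Sitter space.} For $M=0$ we have $1/r=H\coth Hr_*$. Let $a_k=\partial_*-k/r$, $a_k^\dagger=-\partial_*-k/r$ and $\mathcal H_k=-\partial_*^2+k(k+1)f/r^2$. Since $\partial_*(1/r)=-f/r^2$,
\begin{equation}
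a_k^\dagger a_k=\mathcal H_{k-1}+k^2H^2,\qquad a_ka_k^\dagger=\mathcal H_k+k^2H^2 .
\end{equation}
Thus $\mathcal H_ka_k=a_k\mathcal H_{k-1}$, and the outgoing solution is $\Psi=a_\ell\cdots a_1e^{i\omega r_*}$. Its limits at $r=0$ and at the horizon give
\begin{equation}
b=(-1)^\ell(2\ell-1)!!,\qquad Z=\prod_{k=1}^\ell(i\omega-kH).
\end{equation}
By eq.~\eqref{modepower}, $|A|^{-2}=4\omega^{2\ell+2}\,\Pi_\ell/[(2\ell+1)!!]^2$. This establishes the factor $\Pi_\ell$.

\paragraph{First order in the mass.} We show that $|A|^2\sinh(\pi\omega/\kappa)$ has no term linear in $M$, where $\kappa$ is the surface gravity of the cosmological horizon. The argument uses continuation around a horizon, as in \cite{DR}, in the spirit of monodromy methods for black hole scattering \cite{Castro}. The form of the answer was suggested by the connection formulas for Heun's equation \cite{Aminov}, which are not needed in the proof.

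Put $z=1/r$ and $F=f/r^2=z^2-2Mz^3-H^2$. Dropping the $\Or(M^2)$ terms in $V$, eq.~\eqref{master} becomes
\begin{equation}\label{zeq}
F\partial_z(F\partial_z\Psi)+\left[\omega^2-F\big(\ell(\ell+1)-\beta Mz\big)\right]\Psi=0 .
\end{equation}
This equation is invariant under $(z,M)\to(-z,-M)$. The point $z=0$, which represents $\scri^+$, is an ordinary point. For small $|M|$, the only singular points in $|z|\le2H$ are the two real zeros
\begin{equation}
z_+(M)=H+MH^2+\Or(M^2),\qquad z_-(M)=-z_+(-M).
\end{equation}
At these points $F'(z_+)=2\kappa(M)$ and $F'(z_-)=-2\kappa(-M)$, where
\begin{equation}\label{kappa}
\kappa(M)=H\left[1-2MH+\Or(M^2)\right].
\end{equation}

To first order, $\Psi^{\rm reg}=\Psi_0+M\Psi_1$. The functions $r^{-\ell-1}\Psi_0$ and $r^{-\ell}\Psi_1$ are real power series in $r^2$, convergent for $|r|<1/H$. No logarithm occurs in $\Psi_1$, because its powers $\ell,\ell+2,\dots$ avoid the indicial exponents $\ell+1$ and $-\ell$. Under $(z,M)\to(-z,-M)$, the sum $\Psi_0+M\Psi_1$ is multiplied by $(-1)^{\ell+1}$.

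Let $\Psi_M$ be the exact solution of eq.~\eqref{zeq} with the same value and derivative as $\Psi_0+M\Psi_1$ at $z=2H$. Continue it along the upper half of the circle $|z|=2H$. By smooth dependence on $M$, it remains within $\Or(M^2)$ of $\Psi_0+M\Psi_1$. Hence, near $z=-2H$,
\begin{equation}\label{reflect}
\Psi_M(z)=(-1)^{\ell+1}\Psi_{-M}(-z)+\Or(M^2).
\end{equation}

Now deform the path to the real axis, passing just above $z_+$ and $z_-$. On the interval $z_-<z<z_+$ the equation is real and regular, so the current
\begin{equation}
j=F\,{\rm Im}\left(\bar\Psi_M\,\partial_z\Psi_M\right)
\end{equation}
is constant. We evaluate it at both ends.

Just to the right of $z_+$, the solution is real and has the form
\[
\Psi_M\simeq A\,(z-z_+)^{-i\omega/2\kappa}+\bar A\,(z-z_+)^{i\omega/2\kappa},
\]
where a constant phase has been absorbed in $A$. Passing above $z_+$ replaces $z-z_+$ by $e^{i\pi}|z-z_+|$, which multiplies the two terms by $e^{\pm\pi\omega/2\kappa}$. Since $F\simeq2\kappa(z-z_+)$,
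\begin{equation}
j=-2\omega\,|A(M)|^2\sinh\frac{\pi\omega}{\kappa(M)} .
\end{equation}

By eq.~\eqref{reflect}, the solution to the left of $z_-$ is also real, with amplitude $|A(-M)|$, up to $\Or(M^2)$. Passing above $z_-$ from the left replaces $z_--z$ by $e^{-i\pi}|z-z_-|$, and $F'(z_-)$ is negative. The two changes of sign cancel, so
\begin{equation}
j=-2\omega\,|A(-M)|^2\sinh\frac{\pi\omega}{\kappa(-M)}+\Or(M^2).
\end{equation}

The function $|A|^2\sinh(\pi\omega/\kappa)$ is smooth in $M$. The two expressions for $j$ show that its linear term vanishes. With eq.~\eqref{kappa},
\begin{equation}
\frac{|A(0)|^2}{|A(M)|^2}=\frac{\sinh(\pi\omega/\kappa)}{\sinh(\pi\omega/H)}+\Or(M^2)=1+2\pi M\omega\coth\frac{\pi\omega}{H}+\Or(M^2).
\end{equation}
This is independent of $\ell$ and $\beta$, and completes the derivation of eq.~\eqref{transfer}.

The limit $\omega\to0$ provides a direct check. For $\ell=2$ and $\beta=6$, the static solution that is smooth at $z_+$ is $\chi=3z^2-H^2+M(5z^3-9H^2z)+\Or(M^2)$, and $\chi(z_+)=2H^2(1+MH)+\Or(M^2)$. Its Wronskian with $\Psi^{\rm reg}$, evaluated at small $r$, has no term linear in $M$. At the horizon, the same Wronskian has modulus $\chi(z_+)\lim_{\omega\to0}2\omega|A|$. Hence $|A|^{-2}\propto1+2MH$, which is the limit of $\mathcal T$.

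\section{Extreme mass ratios}
\label{app:test}

For $\nu\to0$, the small body follows a circular geodesic of the metric \eqref{SdS} with $M=m$. Its areal radius is exactly $R$, and $u^t=(1-3x)^{-1/2}$. The errors in eq.~\eqref{transfer} and in statements (i)--(iii) are of 3PN order. The boundary condition at the large body matters only at still higher order, as it does for $\Lambda=0$ \cite{TS}. We can therefore reach 2.5PN order.

By Green's identity, the Wronskian in (iii) is proportional to the integral of the stress-energy tensor against the regular mode $h_{ab}$. For a circular orbit this integral is proportional to
\[
u^t\left(h_{tt}+2\Omega h_{t\varphi}+\Omega^2h_{\varphi\varphi}\right),
\]
evaluated at the particle. Let $a_{\ell n}$ be this quantity divided by its leading term, for the mode with azimuthal number $n$ and $\omega=n\Omega$. Then
\begin{equation}\label{testP}
P=\frac{32}{5}\mu^2R^4\Omega^6\left[\sum_{\ell,\,n>0}\eta_{\ell n}\,\Pi_\ell(n\Omega)\,\mathcal T(n\Omega)\,a_{\ell n}^2+\Or(x^3\ln x)\right],
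\end{equation}
where $\eta_{\ell n}$ are the leading flat-space weights \cite{TS}. Below we use $q=m/r$, $p=H^2r^2$, $w=\omega^2r^2$ and $D=r\partial_r$. At the particle, $q=x$, $p=sx$ and $w=n^2(1-s)x$.

\paragraph{Even parity.} Let $Y=Y_{\ell n}e^{-i\omega t}$. In Regge--Wheeler gauge, write
\[
h_{tt}=f^2h_{rr}=r^\ell g\,Y,\qquad h_{tr}=r^{\ell+1}\frac cf\,\partial_tY,\qquad h_{\theta\theta}=\frac{h_{\varphi\varphi}}{\sin^2\theta}=r^{\ell+2}k\,Y .
\]
The $t\theta$, $r\theta$ and $tr$ components of the vacuum equations are \cite{CL,KI}
\begin{align}
(D+\ell+1)c&=g/f+k,\notag\\
(D+\ell)g-f(D+\ell)k&=-wc/f,\label{RWeqs}\\
f(D+\ell)k+(1-3q)k-g&=\tfrac12\ell(\ell+1)c .\notag
\end{align}
For $\ell=2$, solving through second order in $q$, $p$ and $w$ gives
\begin{align*}
g&=1-4q+\tfrac17p-\tfrac{11}{42}w+4q^2+\tfrac87qp-\tfrac{41}{63}qw+\tfrac1{21}p^2-\tfrac{44}{189}pw+\tfrac{23}{1512}w^2,\\
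k&=1+\tfrac9{14}p-\tfrac2{21}w-2q^2+\tfrac{20}7qp-\tfrac{50}{63}qw+\tfrac{10}{21}p^2-\tfrac{95}{756}pw+\tfrac5{1512}w^2,\\
c&=\tfrac23-q+\tfrac5{14}p-\tfrac1{14}w-2q^2+\tfrac{15}{14}qp-\tfrac{31}{63}qw+\tfrac5{21}p^2-\tfrac{67}{756}pw+\tfrac1{378}w^2 .
\end{align*}
Eqs.~\eqref{RWeqs} leave one $q^2$ coefficient free. It is independent of $H$ and $\omega$, so it is fixed by the static Schwarzschild solution $g=(1-2q)^2$, $k=1-2q^2$. For $\ell=3$, first order suffices:
\[
g=1-5q+\tfrac13p-\tfrac16w,\qquad k=1-2q+\tfrac{14}{15}p-\tfrac1{15}w,\qquad c=\tfrac12-\tfrac53q+\tfrac{17}{45}p-\tfrac7{180}w .
\]
In both cases, $a_{\ell n}=u^t(g+\Omega^2R^2k)$.

\paragraph{Odd parity.} Here $h_{t\varphi}\propto f\partial_r(r\Psi^{\rm reg})$. For $\ell=2$, eq.~\eqref{master}, which has no $\Or(M^2)$ term inside the bracket in this sector, gives $\Psi^{\rm reg}=r^3(1+\frac67p-\frac1{14}w)$ to first order. Hence $a_{21}=u^t(1-2q+\frac27p-\frac3{28}w)$.

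\medskip
The modes that contribute to eq.~\eqref{testP} are collected below.
\begin{center}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{c|c|l}
$(\ell,n)$ & $\eta_{\ell n}$ & $a_{\ell n}$\\\hline
$(2,2)$ & $1$ & $1-\left(\frac{107}{42}-\frac4{21}s\right)x-\left(\frac{2173}{1512}-\frac{217}{54}s-\frac{25}{126}s^2\right)x^2$\\
$(2,1)$ & $\frac1{36}\Omega^2R^2$ & $1-\left(\frac{17}{28}-\frac{11}{28}s\right)x$\\
$(3,3)$ & $\frac{1215}{896}\Omega^2R^2$ & $1-\left(4-\frac56s\right)x$\\
$(3,1)$ & $\frac1{8064}\Omega^2R^2$ & $1-\left(\frac83+\frac12s\right)x$\\
$(3,2)$ & $\frac5{63}\Omega^4R^4$ & $1$\\
$(4,4)$ & $\frac{1280}{567}\Omega^4R^4$ & $1$\\
$(4,2)$ & $\frac5{3969}\Omega^4R^4$ & $1$
\end{tabular}
\end{center}
The 1PN part of $a_{22}$ agrees with eq.~\eqref{Iij} at $\nu=0$, and $a_{33}$ and $a_{31}$ agree with eq.~\eqref{IL} for $\ell=3$. As $H\to0$, the sum in eq.~\eqref{testP} reproduces the Schwarzschild coefficients $-44711/9072$ at 2PN order and $-8191\pi/672$ at 2.5PN order \cite{TS}.

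\begin{thebibliography}{99}
\bibitem{Blanchet} L. Blanchet, Post-Newtonian theory for gravitational waves, Living Rev. Relativ. \textbf{27}, 4 (2024).
\bibitem{WW} R. V. Wagoner and C. M. Will, Astrophys. J. \textbf{210}, 764 (1976); L. Blanchet and G. Sch\"afer, Mon. Not. R. Astron. Soc. \textbf{239}, 845 (1989).
\bibitem{tail} E. Poisson, Phys. Rev. D \textbf{47}, 1497 (1993); A. G. Wiseman, Phys. Rev. D \textbf{48}, 4757 (1993); L. Blanchet and G. Sch\"afer, Class. Quantum Grav. \textbf{10}, 2699 (1993).
\bibitem{ABK} A. Ashtekar, B. Bonga and A. Kesavan, Asymptotics with a positive cosmological constant: III. The quadrupole formula, arXiv:1510.05593.
\bibitem{BH} B. Bonga and J. S. Hazboun, Power radiated by a binary system in a de Sitter Universe, arXiv:1708.05621.
\bibitem{HA} S. J. Hoque and A. Aggarwal, Quadrupolar power radiation by a binary system in de Sitter background, arXiv:1710.01357.
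\bibitem{CHK} G. Comp\`ere, S. J. Hoque and E. \c{S}. Kutluk, The SO(1,4) flux-balance laws of de Sitter at quadrupolar order, arXiv:2411.16215.
\bibitem{HSV} Harsh, O. Shetye and A. Virmani, Linearised gravitational radiation in de Sitter spacetime at all multipole orders, arXiv:2610.24303.
\bibitem{CH} G. Comp\`ere and S. J. Hoque, Cosmological perturbations from localized sources: a gauge-invariant multipolar theory, arXiv:2610.26623.
\bibitem{VV} J. A. N. Villanueva and I. Vega, Extreme-mass ratio inspirals in Schwarzschild--de Sitter spacetime I: Weak-field orbits, arXiv:2602.17154.
\bibitem{DS} D. Dobkowski-Ry{\l}ko and A. Szereszewski, Exact equivalence of mass-quadrupole energy fluxes on the cosmological horizon and at future infinity, arXiv:2612.31373.
\bibitem{EMH} R. Escobedo, C. Moreno and R. Hern\'andez-Jim\'enez, Post-Newtonian gravitational waves with cosmological constant $\Lambda$ from the Einstein-Hilbert theory, arXiv:2308.13012.
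\bibitem{LW} R. Loganayagam and A. Wadhwa, Post-Newtonian theory in de Sitter and anti-de Sitter spacetimes, arXiv:2610.20589.
\bibitem{BD} L. Blanchet and T. Damour, Ann. Inst. H. Poincar\'e A \textbf{50}, 377 (1989).
\bibitem{DSX} T. Damour, M. Soffel and C. Xu, Phys. Rev. D \textbf{43}, 3273 (1991).
\bibitem{HW} S. Hollands and R. M. Wald, Commun. Math. Phys. \textbf{321}, 629 (2013).
\bibitem{HV} S. J. Hoque and A. Virmani, Gen. Relativ. Gravit. \textbf{50}, 40 (2018).
\bibitem{CL} V. Cardoso and J. P. S. Lemos, Phys. Rev. D \textbf{64}, 084017 (2001).
\bibitem{KI} H. Kodama and A. Ishibashi, Prog. Theor. Phys. \textbf{110}, 701 (2003).
\bibitem{Thorne} K. S. Thorne, Rev. Mod. Phys. \textbf{52}, 299 (1980).
\bibitem{LS} R. Loganayagam and O. Shetye, Influence phase of a dS observer I and II, arXiv:2309.07290 and arXiv:2503.00135.
\bibitem{JS} P. Jetzer and M. Sereno, Two-body problem with the cosmological constant and observational constraints, arXiv:astro-ph/0601612.
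\bibitem{SKN} N. Seto, S. Kawamura and T. Nakamura, Phys. Rev. Lett. \textbf{87}, 221103 (2001).
\bibitem{DR} T. Damour and R. Ruffini, Phys. Rev. D \textbf{14}, 332 (1976).
\bibitem{Castro} A. Castro, J. M. Lapan, A. Maloney and M. J. Rodriguez, Class. Quantum Grav. \textbf{30}, 165005 (2013).
\bibitem{Aminov} G. Aminov, P. Arnaudo, G. Bonelli, A. Grassi and A. Tanzini, Black hole perturbation theory and multi-polylogarithms via Seiberg-Witten theory, arXiv:2307.10141.
\bibitem{TS} H. Tagoshi and M. Sasaki, Prog. Theor. Phys. \textbf{92}, 745 (1994); M. Sasaki and H. Tagoshi, Living Rev. Relativ. \textbf{6}, 6 (2003).
\end{thebibliography}

\end{document}
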